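\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\guts}{\operatorname{guts}}
\newcommand{\wt}{\widetilde}

\title{Guts, volume and brackets of alternating links on surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bavier and Kalfagianni showed that coefficients of a Kauffman bracket function
give a lower bound for the volume of an alternating link on a surface in a
3-manifold. We give a short proof of their theorem, including the hyperbolicity
of the link and the formula for the guts of its checkerboard surfaces. The normal
surface analysis of annuli and product disks behind that formula is replaced by
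an argument about a tree and two closed curves in the plane.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a short proof of a theorem of Bavier and Kalfagianni
\cite{BK} that relates the volume of an alternating link on a surface to the
Kauffman bracket of its diagram.

Throughout, $M$ is a compact, connected, orientable 3-manifold, and $F$ is a
closed, connected, orientable surface of positive genus in its interior. A link
$L\subset N(F)=F\times[-1,1]$ projects to a diagram $D\subset F$. The Kauffman
states of $D$ whose circles are all contractible define a polynomial
\[ J_0(D)=a_mt^m+a_{m-1}t^{m-1}+\dots+b_{n+1}t^{n+1}+b_nt^n, \]
which we recall in Section 2. The conditions on diagrams in the next statement
are explained in Section 3.

\begin{thm}[{\cite[Theorem 1.1]{BK}}]\label{thm:volume}
Suppose that $M$ is irreducible, that $\partial M$ is empty or incompressible,
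that $F$ is incompressible, and that $M\setminus N(F)$ is atoroidal and
$\partial$-anannular. Let $D\subset F$ be a reduced, twist-reduced, checkerboard
colorable, alternating diagram of $L$ whose regions are disks. Then
$M\setminus L$ is hyperbolic, and
\[ \vol(M\setminus L)\ \ge\ v_8\Big(\max\big\{|a_{m-1}|-|a_m|,\
|b_{n+1}|-|b_n|\big\}-\tfrac12\chi(\partial M)\Big), \]
where $v_8=3.66386\ldots$ is the volume of the regular ideal octahedron.
\end{thm}

In the statement of \cite{BK} the term $-\frac12\chi(\partial M)$ is not
multiplied by $v_8$. That term is nonnegative, so the inequality above implies
theirs. The hyperbolic structure has cusps at the tori of $\partial M$, and the
other components of $\partial M$ are totally geodesic. \emph{Atoroidal} means
that every incompressible torus is parallel to a component of $\partial M$; any
other incompressible torus would be essential in $M\setminus L$. Likewise,
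\emph{$\partial$-anannular} means that every incompressible annulus with boundary
in $\partial M$ is parallel into $\partial M$.

Cutting the exterior of $L$ along one of the checkerboard surfaces $S_A$, $S_B$
of $D$ gives a manifold $M_A$ or $M_B$. The volume bound comes from the
inequality of Agol, Storm and Thurston \cite{AST} and the following computation.

\begin{thm}[{\cite[Theorem 1.2]{BK}}]\label{thm:guts}
Under the hypotheses of Theorem \ref{thm:volume},
\begin{enumerate}
\item $\chi(\guts(M_A))=|a_m|-|a_{m-1}|+\frac12\chi(\partial M)$,
\item $\chi(\guts(M_B))=|b_n|-|b_{n+1}|+\frac12\chi(\partial M)$,
\item the twist number of $D$ is
$t_F(D)=|a_{m-1}|+|b_{n+1}|-|a_m|-|b_n|+\chi(F)$.
\end{enumerate}
\end{thm}

For alternating links in $S^3$, Lackenby \cite{Lac} computed the guts and
Dasbach and Lin \cite{DL} computed the coefficients. Futer, Kalfagianni and
Purcell \cite{FKP} studied the relation between the two for semi-adequate links.
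For links on surfaces, the proof in \cite{BK} rests on three theorems of Howie
and Purcell \cite[Theorems 1.1, 3.19 and 6.6]{HP}: the link is hyperbolic, its
checkerboard surfaces are essential, and the Euler characteristics of their guts
are given by counts of regions. These are proved with a theory of normal surfaces
in angled chunks. The last one requires separate analyses of essential product
disks and of parabolically incompressible annuli. The related lower bounds of
Bavier \cite{Bav}, Champanerkar and Kofman \cite{CK} and Will \cite{Will} also
depend on \cite{HP}.

We use none of these theorems. Our main point is that the product disks and annuli
need not be classified, since only $I$-bundles of negative Euler characteristic
affect the answer. The universal cover of $M_A$ is a tree of pieces, and such an
$I$-bundle gives a subtree that branches and has no leaves. Once the bigons of $D$
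are removed, a branch point and one of its neighbors yield two closed curves in
the plane that cross exactly once. This is impossible
(Proposition \ref{prop:cyclic}). The same tree shows that the checkerboard
surfaces are essential. Essential tori are excluded by an Euler characteristic
count and one innermost curve.

Several ingredients are borrowed. The removal of bigons, and the device of
superimposing curves from the two sides of the projection surface and using the
parity of their intersection, are due to Lackenby \cite[Section 5]{Lac}. The use
of negative Euler characteristic to find a part of an $I$-bundle that meets three
faces appears in \cite[Chapter 4]{FKP}. Lemma \ref{lem:walls} parallels the fact
that checkerboard surfaces in $S^3$ are hyperplanes of a nonpositively curved
cubing; see \cite[Section 6]{SS}. The count in Section 4 is the simplest case of
the combinatorial area used in \cite{HP}, and the innermost curve is adapted from
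Menasco \cite{Men84}. Apart from basic 3-manifold topology and the standard
checkerboard decomposition, we quote only Jaco--Shalen--Johannson theory,
Thurston's hyperbolization theorem and \cite{AST}.

Section 2 computes the extreme coefficients of $J_0$. Section 3 proves Theorem
\ref{thm:guts}, and Section 4 proves Theorem \ref{thm:volume}. The proofs also
cover the extension in \cite{BK} to compressible surfaces with representativity
greater than four (Remark \ref{rem:rep}).

\section{The bracket polynomial and checkerboard graphs}

\subsection{The polynomial $J_0$}
A \emph{state} $s$ assigns the $A$- or the $B$-resolution to each crossing of
$D$. Let $a(s)$ and $b(s)$ count the resolutions of each kind, and let $|s|$ be
the number of resulting circles. Set
\[ \langle D\rangle_0=\sum_s A^{a(s)-b(s)}(-A^2-A^{-2})^{|s|-1}, \]
summing over the states whose circles are all contractible in $F$. Up to a signed
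monomial factor, $J_0(D)$ is $\langle D\rangle_0$ with $t=A^4$.

From now on $D$ is alternating and checkerboard colorable, with disk regions and
$c$ crossings. The circles of the all-$A$ state $s_A$ bound the regions of one
color, the \emph{$A$-regions}. Those of the all-$B$ state $s_B$ bound the
\emph{$B$-regions}. The connected graph $G_A\subset F$ has a vertex in each
$A$-region and an edge through each crossing, and its faces correspond to the
$B$-regions. Two edges are \emph{parallel} if they are homotopic in $F$ relative
to their endpoints. Let $e'_A$ be the number of parallel classes. Define $G_B$
and $e'_B$ in the same way.

\subsection{The extreme coefficients}
The next lemma is a case of a result in \cite[Section 2]{BK}. We prove it with
the spanning subgraph expansion of \cite{DFKLS}.

\begin{lem}\label{lem:coef}
If $G_A$ has no loops, then $|a_m|=1$ and $|a_{m-1}|=e'_A-|s_A|+1$. If $G_B$ has
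no loops, then $|b_n|=1$ and $|b_{n+1}|=e'_B-|s_B|+1$.
\end{lem}

\begin{proof}
Put $\nu=|s_A|$. For a state $s$, let $H$ be the set of edges of $G_A$ that
receive the $B$-resolution. The circles of $s$ form the boundary of a regular
neighborhood of the spanning subgraph with edge set $H$. If this neighborhood has
$k$ components and total genus $g$, then $\nu-|H|=2k-2g-|s|$. So the term of $s$
has top degree
\[ c-2|H|+2|s|-2=(c+2\nu-2)-4(\nu-k+g). \]
As there are no loops, $k<\nu$ unless $H=\emptyset$. Hence only $s_A$ reaches
degree $c+2\nu-2$, and $|a_m|=1$.

In degree $c+2\nu-6$ the state $s_A$ contributes $(-1)^{\nu-1}(\nu-1)$. Another
state reaches this degree exactly when $k=\nu-1$ and $g=0$, that is, when the
edges of $H$ all join the same two vertices and have a planar neighborhood. The
boundary circles of that neighborhood follow pairs of consecutive edges, so if
they are contractible then $H$ lies in one parallel class. Conversely, a nonempty
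subset of a parallel class lifts to the plane, so it has $g=0$ and contractible
circles. For these states $|s|=\nu-2+|H|$, and each class contributes
\[ (-1)^{\nu-1}\sum_{H\neq\emptyset}(-1)^{|H|}=(-1)^{\nu}. \]
The total is $(-1)^\nu(e'_A-\nu+1)$, and $e'_A\ge\nu-1$ because $G_A$ is
connected. The second statement is symmetric.
\end{proof}

\section{Guts of the checkerboard surfaces}

\subsection{Reduced alternating diagrams}

\begin{defn}
The diagram $D$ is \emph{prime} if every disk in $F$ whose boundary meets $D$
transversely twice intersects $D$ in one arc without crossings. It is
\emph{reduced} if it is prime, every component of $L$ has a crossing, and
whenever an essential simple closed curve meets $D$ in just two points next to a
crossing, these points are joined by an arc of $D$ without crossings.

A \emph{twist region} is a maximal string of bigons placed end to end, or a
crossing that lies on no bigon. The number of twist regions is $t_F(D)$. From the
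hypothesis that $D$ is \emph{twist-reduced} we need only this: if the boundary of
a disk in $F$ meets $D$ in just four points, next to two crossings, then these
crossings lie in one twist region.
\end{defn}

Write $C=M\setminus N(F)$, so that $\partial C=F^+\sqcup F^-\sqcup\partial M$,
where each of $F^\pm$ is a copy of $F$ carrying a copy of $D$. For the rest of
the paper we assume the following.
\begin{enumerate}
\item[(H1)] $C$ is irreducible, atoroidal and $\partial$-anannular, and
$\partial M$ is incompressible in $C$.
\item[(H2)] $D$ is reduced, twist-reduced, alternating and checkerboard
colorable, with disk regions.
\item[(H3)] If a closed curve on $F^\pm$ misses the crossings, meets $D$
transversely at most four times, and is null-homotopic in $C$, then it is
null-homotopic in $F^\pm$.
\end{enumerate}
These hold in the setting of Theorem \ref{thm:volume}, because an incompressible
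$F$ is $\pi_1$-injective and cutting along it preserves irreducibility.

Let $\wt F\cong\mathbb R^2$ be the universal cover of $F$, with the lifted
diagram $\wt D$ and the lifted graph $\wt G_A$.

\begin{lem}\label{lem:diagram}
The following statements hold, and also hold with $A$ and $B$ exchanged.
\begin{enumerate}
\item Two regions of $\wt D$ share at most one edge. Equivalently, no vertex
occurs twice on the boundary of a face of $\wt G_A$.
\item $G_A$ has no loops.
\item Any two parallel edges of $G_A$ are joined by a string of $B$-bigons.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose two regions share two edges, and draw a simple closed curve through
both regions that crosses these edges. The regions have different colors and
trivial stabilizers. So the curve projects to a simple closed curve in $F$ that
crosses two distinct edges of $D$. The projection is null-homotopic and hence
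bounds a disk. This contradicts primeness.

(2) Push a loop off its crossing, into a corner of a $B$-region. The resulting
curve meets $D$ in two points, on the two half-edges at that corner. Whether or
not the curve is essential, these points lie on a single edge, since $D$ is
reduced. So the $B$-region is a monogon, and a disk around it contradicts
primeness.

(3) Distinct parallel edges $e,e'$ bound a disk, so their crossings lie in one
twist region. If it consists of $B$-bigons we are done. Otherwise one endpoint of
$e$ has valence two, with edges $e$ and $e'$. In $\wt G_A$, a face at this
endpoint runs along lifts of $e$ and $e'$, which form a cycle. By (1) this cycle
is the whole boundary of the face, so $e$ and $e'$ are joined by a $B$-bigon.
\end{proof}

\subsection{The twist number}
A string of bigons cannot close up, since the corresponding faces of $G_A$ or
$G_B$ would form a sphere. Let $G'_A$ be obtained from $G_A$ by collapsing each
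maximal string of bigon faces to one edge, and define $G'_B$ similarly. By Lemma
\ref{lem:diagram}, the graph $G'_A$ has one edge in each parallel class, and
Lemma \ref{lem:coef} gives
\begin{equation}\label{eq:coef}
\chi(G'_A)=|a_m|-|a_{m-1}|,\qquad \chi(G'_B)=|b_n|-|b_{n+1}|.
\end{equation}

\begin{lem}\label{lem:twist}
We have $t_F(D)=\chi(F)-\chi(G'_A)-\chi(G'_B)$.
\end{lem}

\begin{proof}
No crossing lies on bigons of both colors, as a disk around two such bigons would
contradict primeness. So the twist regions partition the crossings, and each has
one more crossing than it has bigons. There are $c-e'_A$ bigons of one color and
$c-e'_B$ of the other, so $t_F(D)=e'_A+e'_B-c$. Now use
$\chi(F)=|s_A|-c+|s_B|$.
\end{proof}

\subsection{Cutting along the checkerboard surfaces}
Let $X=M\setminus N(L)$. The surface $S_A\subset X$ consists of the $A$-regions,
joined by half-twisted bands at the crossings, and $S_B$ is built from the
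$B$-regions. They meet in one \emph{crossing arc} at each crossing. We recall the
decomposition of Thurston and Menasco \cite{Men83}; for diagrams on surfaces see
\cite[Propositions 3.1 and 3.3]{HP}.

Direct each edge of $D$ from its overcrossing to its undercrossing. The boundary
of each region is then a directed cycle, and the two incoming edges at a vertex
are opposite. Cutting $X$ along $S_A\cup S_B$ gives a copy of $C$. After the
overpasses seen from $F^+$ and the underpasses seen from $F^-$ are shrunk to their
crossings, the pattern on each of $F^\pm$ is $D$, with every vertex truncated to
a \emph{square}. The squares tile $\partial N(L)$. The truncated regions are
called \emph{$A$-faces} and \emph{$B$-faces}. An edge of $F^+$ is a copy of the
crossing arc at its head, and an edge of $F^-$ is a copy of the crossing arc at
its tail. Accordingly, $X$ is recovered by the following rule.
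\begin{quote}
\emph{Glue each face of $F^+$ to the same face of $F^-$, moving every edge and
every vertex one step forward around the face.}
\end{quote}

Gluing only the $B$-faces gives $M_A$. There the $A$-faces form a surface
$\Sigma_A$, the frontier of a neighborhood of $S_A$, and the squares form a
union of annuli $P$. Each component of $\Sigma_A$ has negative Euler
characteristic, since $\chi(S_A)=\chi(F)-|s_B|<0$. The $B$-faces are disks, so by
(H1) the manifold $M_A$ is irreducible and $\partial M$ is $\pi_1$-injective in
it.

The lifts of the $B$-faces cut the universal cover $\wt M_A$ into \emph{chunks},
each a universal cover of a component of $C$. The dual graph is a tree $T$, on
which $\pi_1(M_A)$ acts without inversions. A boundary component of a chunk that
lies over $F^\pm$ is covered by $\wt F$, and (H3) says:
\begin{equation}\label{eq:lift}
\text{a closed curve on it that crosses at most four edges lifts to a closed
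curve in $\wt F$.}
\end{equation}
When $F$ is incompressible, such a boundary component is $\wt F$ itself.

A \emph{wall} is a component of the preimage of $\Sigma_A$ in $\wt M_A$. Let
$T_W$ be the graph dual to the division of a wall $W$ into $A$-faces.

\begin{lem}\label{lem:walls}
The natural map $T_W\to T$ is an embedding. Consequently $\Sigma_A$ is
$\pi_1$-injective in $M_A$, and each nontrivial element that stabilizes $W$
translates along an axis in $T_W$ and fixes no vertex of $T$.
\end{lem}

\begin{proof}
By \eqref{eq:lift} and Lemma \ref{lem:diagram}(1), an $A$-face and a $B$-face of
a chunk share at most one edge. So $T_W\to T$ is locally injective, and a locally
injective map from a connected graph to a tree is an embedding. Thus $T_W$ is a
tree and $W$ is simply connected. A deck transformation that preserves an
$A$-face is trivial, so the stabilizer of $W$ acts freely on $T_W$. An
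automorphism of a tree without fixed points translates along an axis, and it then
has no fixed point in any larger tree \cite[I.6.4]{Ser}.
\end{proof}

\subsection{The guts}
Let $\partial_0M_A$ be the union of $\Sigma_A$ and the components of $\partial M$
that are not tori. We have just seen that it is incompressible. By
Jaco--Shalen--Johannson theory \cite{JS,Joh}, essential tori, and essential annuli
with boundary in $\partial_0M_A$, cut $M_A$ into $\pi_1$-injective pieces of three
kinds:
\begin{itemize}
\item Seifert fibered spaces;
\item $I$-bundles with $\chi\le0$, whose fibers end on $\partial_0M_A$ and are
not homotopic into $\partial_0M_A$ relative to their endpoints;
\item the \emph{guts}, which give the hyperbolic pieces of the double of $M_A$
along $\partial_0M_A$.
\end{itemize}

\begin{thm}\label{thm:gutsgeneral}
Under {\rm(H1)--(H3)} we have
$\chi(\guts(M_A))=\chi(G'_A)+\frac12\chi(\partial M)$, and likewise for $B$.
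\end{thm}

Theorem \ref{thm:guts} follows from this, \eqref{eq:coef} and Lemma
\ref{lem:twist}. The proof rests on the next proposition.

\begin{prop}\label{prop:cyclic}
If no two edges of $G_A$ are parallel, then the common stabilizer of two distinct
walls is cyclic (possibly trivial).
\end{prop}

\begin{proof}
Suppose a noncyclic group stabilizes both $W$ and $W'$. By Lemma \ref{lem:walls}
it acts freely on $T$, and the union of the axes of its nontrivial elements is an
invariant subtree $Z\subset T_W\cap T_{W'}$. This subtree has no leaves. It is not
a line, since the group is not cyclic. So $Z$ has a vertex of valence at least
three.

In the corresponding chunk, $W$ and $W'$ have $A$-faces $u\ne w$, both adjacent
to three $B$-faces $R_1,R_2,R_3$ that are dual to edges of $Z$. Write
$[u,R_i,w,R_j]$ for a closed curve that runs through these four faces in turn. By
\eqref{eq:lift} the whole configuration lifts to $\wt F$, where we keep the same
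names. Now $u$ and $w$ are vertices of $\wt G_A$ that lie on three distinct faces.
At most one edge of $\wt G_A$ joins them, and an edge borders only two faces. So
we may assume that $u$ and $w$ are not consecutive on $\partial R_1$.

Pass through $R_1$ into the next chunk. The walls $W,W'$ continue as $A$-faces
$u',w'$. Since $Z$ has no leaves, both are adjacent to a second $B$-face $R$. By
\eqref{eq:lift}, the curve $[u',R_1,w',R]$ lifts to a closed curve in $\wt F$
through the lift of $R_1$ already chosen. The gluing rule says that $u'$ and $w'$
are one step from $u$ and $w$ around $R_1$, in the same direction. Since $u$ and
$w$ are not consecutive, and no vertex repeats on $\partial R_1$, the vertices
$u,u',w,w'$ are distinct and occur in this cyclic order.

Choose $k\in\{2,3\}$ with $R_k\ne R$. The closed curves $[u,R_1,w,R_k]$ and
$[u',R_1,w',R]$ have only the region $R_1$ in common, and there they can be drawn
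to cross exactly once. This cannot happen in the plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gutsgeneral}]
We first remove the bigons, following \cite{Lac}. Shrink each maximal string of
$B$-bigons of $D$ to one crossing. This gives an alternating diagram $D'$ with
$G_A(D')=G'_A$. Its edges and regions come from those of $D$, so it inherits (H3)
and Lemma \ref{lem:diagram}(1). These are all that the proofs of Lemma
\ref{lem:walls} and Proposition \ref{prop:cyclic} require of an alternating
diagram with disk regions, so both results apply to $M'=M_A(D')$.

Fiber each square and each $B$-bigon face of $D$ by arcs that join its two sides
on $A$-faces. These fiberings match, so a regular neighborhood $Y_0\subset M_A$
of $P$ and the $B$-bigon faces is an $I$-bundle with horizontal boundary in
$\Sigma_A$. On $F^\pm$, a maximal string of bigons and its squares form a
rectangle. Treating each such rectangle as one square gives the pattern of $D'$,
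and the other $B$-faces are glued as before. Thus $M_A$ is $M'$ with $Y_0$
attached along the annuli $P(D')$. In the double, $Y_0$ becomes a circle bundle
attached along tori. These are incompressible, as the pieces on both sides are
irreducible and none is a solid torus. The hyperbolic pieces are therefore
unchanged, and $\guts(M_A)=\guts(M')$.

Suppose that the decomposition of $M'$ has an $I$-bundle piece $Y$ with
$\chi(Y)<0$. A lifted fiber of $Y$ ends on distinct components $W,W'$ of the
preimage of $\partial_0M'$. Both are stabilized by a subgroup of index at most two
in $\pi_1(Y)$, and this subgroup is not cyclic. By Proposition \ref{prop:cyclic},
one of $W,W'$ lies over $\partial M$. That component lies in a single chunk, so
the subgroup fixes a vertex of the tree. By Lemma \ref{lem:walls}, the other
component lies over $\partial M$ too. Now take the vertical annulus in $Y$ over a
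homotopically nontrivial, two-sided simple closed curve. It is incompressible and
has its boundary in $\partial M$, so it can be isotoped off the $B$-faces, which
are disks. By (H1) it is parallel into $\partial M$. Then a fiber of $Y$ is
homotopic into $\partial_0M'$, a contradiction.

So every piece of $M'$ outside the guts has Euler characteristic zero. Let $f$ be
the number of faces of $G'_A$. Since $M'$ is obtained from $C$ by gluing $f$ pairs
of disks, and $\chi(C)=\frac12\chi(\partial C)$, we get
\[ \chi(\guts(M_A))=\chi(M')=\chi(F)+\tfrac12\chi(\partial M)-f
=\chi(G'_A)+\tfrac12\chi(\partial M). \]
The argument for $M_B$ is the same.
\end{proof}

\section{Hyperbolicity and volume}

We now prove the following result, which gives Theorem \ref{thm:volume} by
\eqref{eq:coef}.

\begin{thm}\label{thm:volumegeneral}
Under {\rm(H1)--(H3)}, the manifold $M\setminus L$ is hyperbolic, and
\[ \vol(M\setminus L)\ \ge\
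v_8\Big(\max\{-\chi(G'_A),\,-\chi(G'_B)\}-\tfrac12\chi(\partial M)\Big). \]
\end{thm}

The exterior $X$ is the union of $M_A$ and an $I$-bundle over $S_A$, glued along
$\Sigma_A$. Both parts are irreducible, and $\Sigma_A$ is $\pi_1$-injective in
each. Hence $X$ is irreducible, and $\Sigma_A$ and $\partial M$ are
$\pi_1$-injective in $X$. In particular $X$ is not a solid torus, so
$\partial N(L)$ is incompressible. The surface $\Sigma_A$ is also
boundary-incompressible, because it is incompressible, its boundary lies on tori,
and its components have negative Euler characteristic.

\begin{prop}\label{prop:tori}
Let $E\subset X$ be an incompressible torus, or an incompressible annulus with
boundary in $\partial M$. Then $E$ is boundary parallel.
\end{prop}

\begin{proof}
Make $E$ transverse to the faces and the crossing arcs. Isotope it to minimize
first the number of its points on crossing arcs, and then the number of closed
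curves in which it meets the faces. No such closed curve remains, since an
innermost one could be removed by incompressibility and irreducibility. No arc of
$E$ in a face has both ends on one edge, since pushing across an outermost one
would remove two points. If $E$ misses the faces, then it lies in $C$ and (H1)
finishes the proof. Assume that it meets them.

\emph{Step 1: $E$ is a torus tiled by quadrilaterals.}
The 4-valent graph $E\cap(S_A\cup S_B)$ cuts $E$ into pieces $Q\subset C$, each
with some number $n(Q)>0$ of corners. Counting vertices and edges gives
\[ 0=\chi(E)=\sum_Q\big(\chi(Q)-\tfrac14n(Q)\big). \]
The colors of the faces alternate along $\partial Q$, so $n(Q)$ is even. If a disk
had two corners, they would lie on one edge by (H3) and Lemma
\ref{lem:diagram}(1), which we have excluded. So no term of the sum is positive,
and every piece is a disk with four corners. In particular $E$ is closed.

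By (H3), the curves $\partial Q$ lift to disjoint simple closed curves in the
planes $\wt F^\pm$. By Lemma \ref{lem:diagram}(1), each lifted curve visits four
distinct regions, and these regions determine the four distinct edges that it
crosses. Call $Q$ a \emph{cap} at a vertex $x$ if $\partial Q$ encircles just the
square at $x$, crossing the four edges there, and no other curve lies inside it.
We use the following test in $\wt F^\pm$.
\begin{quote}
\emph{If a curve crosses two opposite edges at $x$, each at the point of $E$
nearest to $x$, then it bounds a cap at $x$.}
\end{quote}
Indeed, such a curve visits the four regions around $x$, which are distinct by
Lemma \ref{lem:diagram}(2). So the edges it crosses are the four edges at $x$. A
curve inside it would have to cross all four of them nearer to $x$.

\emph{Step 2: there is a cap.}
Take an innermost curve $\gamma$ in $\wt F^+$. Boundaries of regions are directed
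cycles, so some edge $\alpha$ enters the disk bounded by $\gamma$. It crosses
$\gamma$ only once, so its head $x$ lies inside. The other incoming edge $\alpha'$
at $x$ is a copy of the same crossing arc, so it also meets $E$. Since $\gamma$ is
innermost, the points of $E$ nearest to $x$ on $\alpha$ and on $\alpha'$ both lie
on $\gamma$. By the test, $\gamma$ bounds a cap.

\emph{Step 3: the neighbors of a cap are caps.}
By symmetry we may consider a cap at $x$ on $F^+$. Let $\beta$ be an edge from $x$
to a vertex $y$. Two sides of the cap run from the incoming edges at $x$ to
$\beta$. The gluing rule carries them to two arcs on $F^-$. Both start at the
point of $E$ on $\beta$ nearest to $y$, and they end at the points nearest to $y$
on the two outgoing edges at $y$. By the test, they belong to a cap at $y$. The
two choices of $\beta$ account for all four sides of the original cap.

Since $E$ is connected, every piece is a cap. As $C$ is irreducible, each cap cuts
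off a ball, which is a collar of its square. By Step 3 these collars are glued to
one another just as the squares are. They form a product region between $E$ and a
component of $\partial N(L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:volumegeneral}]
By Thurston's hyperbolization theorem \cite{Th}, a compact, orientable,
irreducible 3-manifold other than a ball, with nonempty incompressible boundary
and no essential tori or annuli, is hyperbolic in the sense of the introduction.
In view of Proposition \ref{prop:tori}, it remains to exclude an essential annulus
$E\subset X$ with an end on a component $\tau$ of $\partial N(L)$.

Suppose the other end lies on a component $\sigma$ of $\partial M$ that is not a
torus. The frontier of a neighborhood of $E\cup\tau$ is an incompressible annulus
with both ends on $\sigma$, so it is parallel into $\sigma$ by Proposition
\ref{prop:tori}. The region of parallelism is not on the side that contains
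$\tau$. Hence $\sigma$ is a union of two annuli, which is false.

So both ends of $E$ lie on tori. We use two standard facts \cite[\S1.2]{Hat}. An
irreducible manifold with no essential torus that contains such an annulus is
Seifert fibered. An essential two-sided surface in an irreducible Seifert fibered
space is isotopic to a vertical or a horizontal one. Since $\chi(\Sigma_A)<0$,
the surface $\Sigma_A$ is horizontal, so $M_A$ is an $I$-bundle and has no guts.
But Theorem \ref{thm:gutsgeneral} gives
$\chi(\guts(M_A))\le\chi(G'_A)<\chi(F)\le0$. This contradiction proves that
$M\setminus L$ is hyperbolic.

By \cite[Theorem 9.1]{AST}, if $V$ is an orientable hyperbolic 3-manifold of
finite volume and $V_S$ is obtained by cutting $V$ along an essential surface $S$,
then $\vol(V)\ge-v_8\,\chi(\guts(V_S))$. If $\partial M$ is empty or consists of
tori, apply this to $\Sigma_A\subset X$. Otherwise, double $X$ along its totally
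geodesic boundary, and apply it to the union of that boundary and the two copies
of $\Sigma_A$. The $I$-bundle over $S_A$ has no guts, so in both cases
\[ \vol(M\setminus L)\ \ge\ -v_8\,\chi(\guts(M_A)). \]
The same holds for $M_B$, and Theorem \ref{thm:gutsgeneral} completes the proof.
\end{proof}

\begin{rem}\label{rem:rep}
Bavier and Kalfagianni also allow $F$ to be a compressible projection surface in
the sense of \cite{HP}, so that $C$ is still irreducible, provided that the
boundary of every compressing disk meets $D$ more than four times. This condition
implies (H3). Indeed, let $\gamma$ be a generic closed curve on $F^\pm$ that is
null-homotopic in $C$ but not in $F^\pm$. The cut-and-paste form of the Loop
Theorem \cite[Chapter 4]{Hem} gives a compressing disk whose boundary lies in
$\gamma$, except in small neighborhoods of the double points. This boundary meets
$D$ no more often than $\gamma$ does, so $\gamma$ meets $D$ more than four times.
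Theorems \ref{thm:gutsgeneral} and \ref{thm:volumegeneral} therefore apply in that
setting as well.
\end{rem}

\end{document}
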